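\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wone}{\mathbf{W}_{1}}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}
\title{On the Exact Range of Gaussian Optimality for the Level-1 Fourier Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W(a)$ be the supremum, over all dimensions, of the level-$1$ Fourier
weight of a Boolean function of mean $a$. Yu proved that $W(a)$ equals the
Gaussian value $J(a)$, the limit along Hamming balls, for $a$ below a
constant which in his proof is less than $10^{-10^{11}}$. We find the exact
range of this identity: for $0<a\le1/2$, it holds if and only if
$a\le\Phi(-\sqrt3)=0.04163\ldots$ In particular, the dimension-free
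Ahlswede--Katona average-distance problem is solved at density $2^{-k}$ for
every $k\ge5$. The proof integrates the Margulis--Russo formula along a
transport path to show that a counterexample must be close to a Hamming
ball. The remaining cases are excluded because $-1$ is not a square
modulo $3$.
\end{abstract}

\section{Introduction}

Let $\mathbf X$ be uniform on $\{\pm1\}^n$. For a Boolean function
$f:\{\pm1\}^n\to\{0,1\}$, write $\hat f_i=\E[f(\mathbf X)X_i]$. Its
\emph{level-$1$ Fourier weight} is $\Wone[f]=\sum_i\hat f_i^2$. For dyadic
$a$, put
\[
W(a):=\sup\{\Wone[f]:\ n\ge1,\ \E f=a\}.
\]
This function extends continuously to $[0,1]$ and satisfies $W(1-a)=W(a)$
\cite{Yu}. If a set $A$ has density $a$ and average pairwise Hamming distance
$\mathbf D(A)$, then
\begin{equation}\label{eq:WD}
\Wone[1_A]=a^2(n-2\mathbf D(A)).
\end{equation}
Computing $W$ is therefore the dimension-free form of the problem of Ahlswede
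and Katona \cite{AK} on sets of minimum average distance.

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution
function. Set $\Pb=1-\Phi$, $I=\phi\circ\Phi^{-1}$, and $J=I^2$. Hamming balls
of growing dimension give $W\ge J$ by the central limit theorem, while Chang's
lemma \cite{OD} gives $W(a)\le2a^2\ln(1/a)$. Yu showed that the lower bound is
eventually exact.

\begin{thm}[Yu \cite{Yu}]\label{thm:yu}
There is $a_0>0$ such that $W=J$ on $(0,a_0]$.
\end{thm}

His proof gives $a_0=\Pb(T_0)$ with $T_0\ge10^6$, and we know of no later
improvement of this range. At the other end, subcubes are optimal and beat $J$
at $a=1/2$ \cite{AS}, at $a=1/4$ \cite{FWY}, and, by recent work of Fang and
Huang \cite{FH}, at $a=1/8$. This leaves the following question.

\begin{problem}\label{prob:range}
For which densities $a$ is $W(a)=J(a)$?
\end{problem}

\subsection{Our Contributions}
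\begin{enumerate}
\item We settle Problem~\ref{prob:range}. Let
\[
a_*:=\Pb(\sqrt3)=0.0416322\ldots
\]
Then $W=J$ on $(0,a_*]$ and $W>J$ on $(a_*,1/2]$.
\item We obtain the sharp dimension-free average-distance bound at every
density up to $a_*$. We also lower the threshold $T_0$ in Yu's Gaussian
stop-loss inequality to $2.14$.
\end{enumerate}

Theorem~\ref{thm:yu} is derived from that stop-loss inequality. The inequality
is false at $\sqrt3$ (Section~\ref{sec:appl}), so a different argument is
needed to reach $a_*$. Ours uses several existing ideas. The change of
variables in Proposition~\ref{prop:full} is modeled on Barthe's proof of the
Brascamp--Lieb inequality \cite{Barthe}. Its conclusion, a weighted mean of
equal-coefficient cases, resembles Haagerup's treatment of Khintchine's
inequality \cite{Haagerup}. Induction by fixing a coordinate was applied to
$W$ in \cite{Yu}, and the use of $|\hat f_i|\le a$ to bound the normalized
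coefficients appears in \cite{FH}. The number $\sqrt3$ also arises in the
inductive Rademacher tail comparison of \cite{BGH}.

\subsection{Preliminaries}

The Mills ratio $R=\Pb/\phi$ is decreasing, and $tR(t)$ increases to $1$ on
$(0,\infty)$. We have $R(\sqrt3)=0.46769\ldots$ and
$\phi(\sqrt3)=0.089016\ldots$ Also, $II''=-1$ and $I'(\Pb(t))=t$.

Let $f$ be increasing, nonconstant, and dependent on every coordinate. We write
\[
a=\E f,\qquad \lambda=\sqrt{\Wone[f]},\qquad c_i=\hat f_i/\lambda>0,
\qquad s_i=c_i^2,
\]
so that $\sum_is_i=1$. Let $P_i\subseteq\{\pm1\}^{[n]\setminus\{i\}}$ be the
set on which coordinate $i$ is pivotal. It has density $2\lambda c_i$. Let
$\E_i$ denote the uniform average over $P_i$, with the convention $X_i=0$.
Define
\[
y_i:=\E_i\sum_jc_jX_j.
\]
For $j\ne i$, let $\partial_{ij}$ be the fraction of points of $P_i$ that leave
$P_i$ when coordinate $j$ is flipped.

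\begin{lem}[Pivotal sets]\label{lem:piv}
We have $\sum_is_i\E_iX_j=c_jy_j$ and $\partial_{ij}\le c_j/c_i$.
\end{lem}
\begin{IEEEproof}
For $i\ne j$, both $c_i\E_iX_j$ and $c_j\E_jX_i$ equal $\E[fX_iX_j]/\lambda$.
Multiplying by $c_i$ and summing gives the identity. Next fix all coordinates
except $i,j$. A point counted by $\partial_{ij}$ occurs only when the
restriction is AND or OR. Such a restriction contains one such point and one
point of $P_j$. Hence $\partial_{ij}|P_i|\le|P_j|$.
\end{IEEEproof}

For $\boldsymbol\theta\in\mathbb R^n$, let
$F(\boldsymbol\theta)=\E[fe^{\langle\boldsymbol\theta,\mathbf X\rangle}]/
\prod_j\cosh\theta_j$. This is the mean of $f$ for independent signs of means
$\tanh\theta_j$. It is affine in each $\tanh\theta_i$, and differentiation
gives the Margulis--Russo formula (cf.\ \cite{OD}) in the form
\begin{equation}\label{eq:russo}
\frac{\partial F}{\partial\theta_i}
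=\frac{\lambda c_i\,\E_ie^{\langle\boldsymbol\theta,\mathbf X\rangle}}
{\cosh\theta_i\prod_j\cosh\theta_j}.
\end{equation}

For $0\le m\le k-1$ with $m\equiv k-1\pmod 2$, let
$B_{k,m}=1\{x_1+\cdots+x_k>m\}$. We denote its parameters $a,\lambda$ by
$a_B,\lambda_B$. For this Hamming ball,
\begin{equation}\label{eq:ball}
s_i=\frac1k,\qquad y_i=\frac m{\sqrt k},\qquad
\lambda_B=\frac{\sqrt k}{2^k}\binom{k-1}{(k-1-m)/2}.
\end{equation}

\subsection{Organization}

Section~\ref{sec:main} states and proves the two main theorems. Applications
follow in Section~\ref{sec:appl}, and open problems in Section~\ref{sec:open}.
The appendix proves an estimate for the Beta function.

\section{The Sharp Threshold for Gaussian Optimality}\label{sec:main}

\begin{thm}[Gaussian Optimality up to $a_*$]\label{thm:main}
Every Boolean function $f$ of mean $a\in(0,a_*]$ satisfies $\Wone[f]<J(a)$.
Consequently, $W(a)=J(a)$ for $0<a\le a_*$.
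\end{thm}

\begin{thm}[Failure Beyond $a_*$]\label{thm:converse}
For every $a\in(a_*,1/2]$, we have $W(a)>J(a)$.
\end{thm}

Throughout the proofs,
\[
\beta:=\frac{\sqrt3}6,\qquad K:=\frac{5\sqrt3}6,\qquad
D(s):=\frac7{120}s^2+\frac32s^3.
\]

\subsection{Two integrals of the Margulis--Russo formula}

For $s>0$ and $\sqrt s\,|y|<1+s$, define
\[
w(s,y):=\ln\left(\frac1{\sqrt{2\pi}}\int_{\mathbb R}
e^{yu}\cosh(\sqrt s\,u)^{-1-1/s}\,du\right).
\]
This tends to $y^2/2$ as $s\to0$. We write $w_y$ for its derivative in $y$.

\begin{prop}[Transport inequality]\label{prop:full}
Suppose that $c_j|y_j|<1+s_j$ for all $j$. Put $\mu_j=c_jw_y(s_j,y_j)$,
$Y=\sum_j\mu_jX_j$, and
\[
\Gamma_i:=\ln\E_ie^Y-\E_iY\ge0.
\]
Then
\[
-\ln(\sqrt{2\pi}\,\lambda)\ge\sum_js_j\bigl[w(s_j,y_j)+\Gamma_j\bigr].
\]
\end{prop}
\begin{IEEEproof}
Consider the probability density
\[
Z_j^{-1}e^{\theta y_j/c_j}(\cosh\theta)^{-1-1/s_j},\qquad
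Z_j=c_j\sqrt{2\pi}\,e^{w(s_j,y_j)}.
\]
Its mean is $\mu_j$. Let $\theta_j:(0,1)\to\mathbb R$ be its quantile function,
and put $H_j=\int_0^1\ln\theta_j'$ and $L_j=\int_0^1\ln\cosh\theta_j$. Since
$1/\theta_j'$ is the density at $\theta_j$,
\begin{equation}\label{eq:entropy}
H_j+\mu_jy_j/c_j-(1+1/s_j)L_j=\ln Z_j.
\end{equation}
Along the path $(\theta_j(u))_j$, the function $F$ increases from $0$ to $1$.
Integrate \eqref{eq:russo} along this path and apply Jensen's inequality in $u$
to get
\[
1\ge\lambda\sum_is_i\exp\Bigl(H_i-\ln c_i-L_i-\sum_jL_j\Bigr)\E_ie^Y.
\]
Now apply Jensen's inequality in $i$, with weights $s_i$.
Lemma~\ref{lem:piv} gives $\sum_is_i\E_iY=\sum_js_j\mu_jy_j/c_j$, so
\eqref{eq:entropy} yields
$-\ln\lambda\ge\sum_js_j[\ln(Z_j/c_j)+\Gamma_j]$.
\end{IEEEproof}

\begin{prop}[Half-line inequality]\label{prop:half}
Suppose that all $s_j\le1/4$, and put $\bar u=\sum_js_j(y_j+\beta s_j)$. For
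every $t\ge\sqrt3$,
\[
a/\lambda\ge R(t)\,e^{M_1(t-\bar u)},\qquad\text{where }M_1=1/R(t)-t>0.
\]
\end{prop}
\begin{IEEEproof}
Put $\bar y=\sum_js_jy_j$. Integrating \eqref{eq:russo} along
$\theta_j=-c_ju$, $u\ge0$, and applying Jensen's inequality to $\sum_is_i\E_i$
gives
\begin{equation}\label{eq:half}
\frac a\lambda\ge\int_0^\infty
\exp\Bigl(-u\bar y-\sum_j(1+s_j)\ln\cosh(c_ju)\Bigr)du,
\end{equation}
with equality for $B_{k,m}$. Since $\ln\cosh x\le x^2/2-x^4/12+x^6/45$, the sum
in the exponent is at most
\[
\frac{u^2}2+\sum_js_j^2\Bigl(\frac{u^2}2-\frac{u^4}{12}\Bigr)
+\sum_js_j^3\Bigl(\frac{u^6}{36}-\frac{u^4}{12}\Bigr).
\]
Let $M_\ell$ be the moments of the density $e^{-tu-u^2/2}/R(t)$ on
$(0,\infty)$. Integration by parts gives $M_{\ell+1}=\ell M_{\ell-1}-tM_\ell$
for $\ell\ge1$. The ratios $r_\ell=M_\ell/M_{\ell-1}$ increase by
Cauchy--Schwarz and satisfy $r_\ell(t+r_{\ell+1})=\ell$. Thus
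$r_\ell\le\sqrt3$ for $\ell\le6$. It follows that $M_6\le3M_4$ and
$(t+\sqrt3)r_2\ge2$. The latter gives
\begin{equation}\label{eq:moments}
\frac{M_2}2-\frac{M_4}{12}=\frac{2tM_1-(t^2-3)M_2}{12}\le\beta M_1.
\end{equation}
Jensen's inequality for this density, applied in \eqref{eq:half}, finishes the
proof.
\end{IEEEproof}

The following estimates are proved in the appendix.

\begin{lem}[Beta estimates]\label{lem:w}
Let $0<s\le0.219$ and $0\le y<(1+s)/\sqrt s$. Then
\begin{equation}\label{eq:wy}
w_y(s,y)\ge y(1-s^2/3)+sy^3(1-2s^2)/3.
\end{equation}
If $y\ge1.65$, or if $s\le0.1$ and $y\ge1.54$, then, with $u=y+\beta s$,
\begin{equation}\label{eq:w}
w(s,y)\ge u^2/2+Ks(u-\sqrt3)-D(s).
\end{equation}
\end{lem}

\subsection{A minimal counterexample}

Suppose that Theorem~\ref{thm:main} fails, and take a counterexample $f$ of
least dimension. Thus
\[
a=\Pb(\tau),\qquad \tau\ge\sqrt3,\qquad \lambda\ge\phi(\tau).
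\]
Sorting the values of $f$ along each edge in direction $i$ preserves the mean
and all $\hat f_j$ with $j\ne i$, and does not decrease $|\hat f_i|$. So we may
take $f$ increasing. By minimality it depends on every coordinate. We keep this
$f$ until Theorem~\ref{thm:main} is proved. Since $\hat f_j\le a$,
\begin{equation}\label{eq:smax}
c_j\le a/\lambda\le R(\tau)<0.4677,\qquad s_j<0.219.
\end{equation}

\begin{lem}[Location of the pivotal sets]\label{lem:y}
For every $j$, we have $1.65\le y_j\le(1-s_j)/c_j$. Moreover,
$\mu_j\ge\sqrt3c_j$ and $\ln\cosh\mu_j\ge\frac32s_j$.
\end{lem}
\begin{IEEEproof}
Drop the index $j$. Let $f_\pm$ be the restrictions to $x_j=\pm1$, and let
$S'=\sum_{i\ne j}c_iX_i$. The half-sum and half-difference of $\E[f_\pm S']$
are $\lambda(1-s)$ and $\lambda cy$. Hence $\E[f_-S']=\lambda(1-s-cy)$, which
is nonnegative by monotonicity. The function $f_-$ has mean $a-\lambda c$, so
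minimality and Cauchy--Schwarz give
\begin{equation}\label{eq:iota}
0\le1-s-cy\le\sqrt{1-s}\;\iota_\tau(c),\qquad
\iota_\tau(c):=\frac{I(\Pb(\tau)-c\phi(\tau))}{\phi(\tau)}.
\end{equation}
Here $\iota_\tau(0)=1$, $\iota_\tau'(0)=-\tau$, and
$\iota_\tau''=-1/\iota_\tau$. Put $\iota=\iota_{\sqrt3}$. The difference
$q=\iota-\iota_\tau$ satisfies $q(0)=0$, $q'(0)\ge0$, and
$q''=q/(\iota\iota_\tau)$. Therefore $\iota_\tau\le\iota$.

Concavity gives $\iota\le1-\sqrt3c$, so $\iota''\le-1-\sqrt3c$. Consequently,
\[
\iota(c)\le1-\sqrt3c-s/2-\sqrt3c^3/6\le\sqrt{1-s}-\sqrt3c,
\]
where we used $\sqrt{1-s}\ge1-s/2-s^2/2$. By \eqref{eq:iota},
$y\ge\sqrt{3(1-s)}$. This exceeds $1.65$ when $c\le0.3$.

For larger $c$, use the tangent bound $I(x)\le tx+\phi(t)-t\Pb(t)$ at $t=2.4$
and $t=2.75$:
\[
\iota(c)\le\min\{1.1531-2.4c,\ 1.2964-2.75c\}.
\]
The concave function $(1-c^2-1.65c)/\sqrt{1-c^2}$ exceeds $0.4350$, $0.1703$,
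and $0.0108$ at $c=0.3$, $0.41$, and $0.4677$, respectively. It thus lies above
the first line on $[0.3,0.41]$ and above the second on $[0.41,0.4677]$. So
\eqref{eq:iota} again gives $y\ge1.65$.

We next claim that $w_y\ge\sqrt3(1+0.27s)$. For $s\le0.09$, substituting
$y\ge\sqrt{3(1-s)}$ in \eqref{eq:wy} gives $w_y\ge\sqrt3(1-0.52s)(1+0.86s)$,
which suffices. For $0.09\le s\le0.219$, substitute $y\ge1.65$. The resulting
bound is concave in $s$, and its endpoint values exceed $1.778$ and $1.91$.
This proves the claim. Thus $\mu^2/3\ge s+0.54s^2\ge e^s-1$. Finally,
$\ln\cosh\mu\ge\frac32\ln(1+\mu^2/3)$, by integrating
$\tanh x\ge3x/(3+x^2)$.
\end{IEEEproof}

\subsection{Lower bounds on the Jensen gaps}

For a Hamming ball, all the gaps $\Gamma_i$ vanish. The next lemma shows that
coefficients smaller than $c_i$ force $\Gamma_i$ to be positive. Its second
part uses a Stein-type summation by parts on $P_i$.

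\begin{lem}[Spread of a pivotal set]\label{lem:gap}
If $c_j\le c_i$, then
\begin{equation}\label{eq:pair}
\Gamma_i\ge(1-c_j/c_i)\ln\cosh\mu_j\ge\tfrac32s_j(1-c_j/c_i).
\end{equation}
If $\mathcal J\subseteq\{j:c_j\le\frac56c_i\}$ and
$v=\sum_{j\in\mathcal J}s_j$, then
\begin{equation}\label{eq:block}
\Gamma_i\ge0.65\,s_i\min\Bigl\{0.23,\ \frac v{s_i+2v}\Bigr\}.
\end{equation}
\end{lem}
\begin{IEEEproof}
For any partition of $P_i$, concavity of the logarithm shows that $\Gamma_i$
is at least the average of $\ln\E_Qe^Y-\E_QY$ over the parts $Q$, weighted by
size. Partition by all coordinates except $j$. Each two-point part contributes
$\ln\cosh\mu_j$, so Lemmas~\ref{lem:piv} and~\ref{lem:y} give \eqref{eq:pair}.

For \eqref{eq:block}, put $\omega=2/(\sqrt3c_i)$ and $\xi_j=\omega\mu_j$.
Suppose first that $\xi_j>1$ for some $j\in\mathcal J$, and let $r=c_j/c_i$.
Then $\ln\cosh\mu_j\ge0.36s_i$, and
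\[
\Gamma_i\ge(1-r)\max\{0.36,\ 1.5r^2\}s_i\ge0.17s_i.
\]
We may therefore assume $\xi_j\le1$ on $\mathcal J$. All sums below are over
$\mathcal J$. Lemmas~\ref{lem:piv} and~\ref{lem:y} give
\begin{equation}\label{eq:xi}
\partial_{ij}\le\xi_j/2,\qquad \sum\xi_j^2\ge4v/s_i.
\end{equation}

\emph{Step 1: Summation by parts.}
Let $h(z)=\cos z$ for $|z|\le\pi/2$ and $h(z)=\pi/2-|z|$ otherwise, and put
$g=-h'$. Then $h''+h\le0$. Also $zg(z)\le2(1-h(z))$, because $g$ is odd and is
concave on $[0,\infty)$.

Partition $P_i$ by the coordinates outside $\mathcal J$. On a part $Q$, put
$V=\sum\xi_jX_j-z_0$, where $z_0$ maximizes $\E_Qh(V)$. Then $\E_Qg(V)=0$. Set
$U_Q=1-\E_Qh(V)\ge0$, and consider
\[
q_j=X_jg(V)-h(V)\tan\xi_j.
\]
We have $q_j\ge-\sec\xi_j$ everywhere. On an edge in direction $j$ contained in
$Q$, the variable $V$ takes two values $z\pm\xi_j$, and the two values of $q_j$
add up to
\[
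-\sec\xi_j\int_{-\xi_j}^{\xi_j}(h''+h)(z+x)\cos x\,dx\ge0.
\]
Thus $\E_Qq_j\ge-\partial^Q_j\sec\xi_j$, where $\partial_j^Q$ is the fraction
of points of $Q$ whose $j$-neighbor is not in $Q$. Multiply by $\xi_j$ and sum.
Since $\sum\xi_j\E_Q[X_jg(V)]=\E_Q[Vg(V)]\le2U_Q$, we obtain
\[
(2+T)U_Q\ge T-\sum\xi_j\partial_j^Q\sec\xi_j,\qquad T:=\sum\xi_j\tan\xi_j.
\]
This remains true with $\min\{U_Q,1\}$ in place of $U_Q$.

\emph{Step 2: Averaging.}
Let $U$ be the average of $\min\{U_Q,1\}$. By \eqref{eq:xi},
\[
2U\ge\sum\xi_j^2\Bigl[(1-U)\frac{\tan\xi_j}{\xi_j}-\frac{\sec\xi_j}2\Bigr].
\]
For $0<\xi\le1$, we have $(\tan\xi)/\xi-1\ge0.65(\sec\xi-1)$, because
\[
\sin\xi-\xi\cos\xi\ge\frac{\xi^3}3-\frac{\xi^5}{30}
\ge0.65\Bigl(\frac{\xi^3}2-\frac{\xi^5}{24}+\frac{\xi^7}{720}\Bigr)
\ge0.65\,\xi(1-\cos\xi).
\]
If $U\le0.23$, then $0.65(1-U)\ge1/2$, so each bracket above is at least
$1/2-U$. In that case $2U\ge(1/2-U)4v/s_i$. Hence in all cases
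$U\ge\min\{0.23,v/(s_i+2v)\}$.

\emph{Step 3: Returning to $\Gamma_i$.}
We claim that $e^z-1-z\ge0.94\,\omega^{-2}(1-h(\omega z))$ for all $z$. For
$z\ge0$, compare both sides with $z^2/2$. For $z=-x<0$, compare derivatives in
$x$. When $\omega x\le\pi/2$,
\[
1-e^{-x}\ge xe^{-x/2}\ge e^{-3/(8\omega^2)}xe^{-\omega^2x^2/6}
\ge0.94\,\frac{\sin\omega x}\omega,
\]
by \eqref{eq:smax}. Beyond that point $g(\omega x)$ is constant, so the claim
follows.

Apply the claim to $Y-\E_QY$. By the choice of $z_0$,
\[
\ln\E_Qe^Y-\E_QY\ge\ln(1+0.705s_iU_Q)\ge0.65s_i\min\{U_Q,1\}.
\]
The last step uses $\ln(1+x)\ge x/(1+x/2)$ and \eqref{eq:smax}. Averaging over
$Q$ proves \eqref{eq:block}.
\end{IEEEproof}

\subsection{Reduction to nearly equal coefficients}

Order the coordinates so that $c_1\ge\cdots\ge c_n$. Let $l$ be the first index
for which
\[
\sum_{j:\,c_j\le5c_l/6}s_j<0.43s_l.
\]
Such an index exists, since the sum is empty for $l=n$. Let $k$ be the last
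index with $c_k>\frac56c_l$, and put
\[
p=\frac1k,\qquad \sigma=s_k,\qquad v=\sum_{j>k}s_j,\qquad
\rho=\sum_{i\le k}\Bigl(\frac{c_i}{c_k}-1\Bigr).
\]
Then $v<0.43s_l\le\min\{0.095,0.62\sigma\}$. In particular, $c_j\le\frac56c_k$
for $j>k$. Also $k\ge5$, since $1-v\le0.219k$.

\begin{lem}[Near-equality]\label{lem:near}
We have $v<0.06$ and $a\in[0.037,0.0417]$. In addition:
\begin{enumerate}
\item if $k=6$, then $\rho\le0.41$;
\item if $k\ge7$, then $v<p^2$ and $\rho\le1/3$;
\item if $k\ge10$, then $\rho\le1/4$ and $\tau\le\sqrt3+0.152p$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
\emph{Step 1: Combining the two integrals.}
Put $z_j=y_j+\beta s_j-\sqrt3$ and $d=\sum_js_jz_j$.
Proposition~\ref{prop:half} with $t=\tau$, together with \eqref{eq:smax}, gives
$d\ge\tau-\sqrt3\ge0$. Therefore
$-\ln(\sqrt{2\pi}\lambda)\le\tau^2/2\le(\sqrt3+d)^2/2$. By
Proposition~\ref{prop:full} and Lemmas~\ref{lem:w} and~\ref{lem:y},
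\[
\sum_js_j[\Gamma_j+Q_j-D(s_j)]\le0,\qquad
Q_j:=\tfrac12(z_j-d)^2+Ks_jz_j-K\sigma(z_j-d).
\]
The last term in $Q_j$ has weighted mean zero, so inserting it changes nothing.

For $j>k$, completing the square gives
$Q_j\ge-\frac{25}{24}(\sigma-s_j)^2$. As $D(s_j)\le s_j^2$, we get
$Q_j-D(s_j)\ge-\frac{25}{24}\sigma^2$. For $j\le k$, the bound $y_j\ge1.65$
gives
\[
Q_j\ge K(s_j-\sigma)z_j+K\sigma d
\ge-(0.1185-\tfrac5{12}s_j)(s_j-\sigma)+K\sigma d.
\]
For $\sigma<s\le0.219$, direct expansion shows that
\[
0.1185-\tfrac5{12}s+\frac{D(s)-D(\sigma)}{s-\sigma}
\le C:=0.1185+0.357\sigma+1.5\sigma^2.
\]
Altogether,
\begin{equation}\label{eq:master}
\sum_{i\le k}s_i[\Gamma_i-C(s_i-\sigma)]+(1-v)K\sigma d
\le(1-v)D(\sigma)+\tfrac{25}{24}v\sigma^2.
\end{equation}
The right side is at most $(0.0584+2.146\sigma)\sigma^2$.

\emph{Step 2: Excluding large ratios.}
Fix $i\le k$ and put $r=c_k/c_i$. Since $\sigma\le0.219r^2$, we have
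$C\le0.1185+0.0785r^2+0.072r^4$. By \eqref{eq:pair},
\[
C(s_i-\sigma)\le\vartheta(r)\Gamma_i,\qquad
\vartheta(r):=\frac{(1+r)(0.1185+0.0785r^2+0.072r^4)}{1.5r^2}.
\]
The function $\vartheta$ is convex. It is less than $0.463$, $0.39$, and $0.36$
at $r=0.6$, $0.75$, and $1$, respectively. So the $i$th summand of
\eqref{eq:master} is nonnegative when $r\ge0.6$.

If $r\le0.6$, then $i<l$, and \eqref{eq:block} gives $\Gamma_i\ge0.1495s_i$.
Since $(1-r^2)C\le0.1185$, the summand is at least
$0.031s_i^2\ge0.239\sigma^2$. Thus all summands are nonnegative. In this case,
however, the right side of \eqref{eq:master} is below $0.228\sigma^2$, a
contradiction.

If $0.6\le r\le0.75$, the summand is at least
$0.537\cdot1.5\sigma^2(1-r)/r^2\ge0.35\sigma^2$, while the right side is below
$0.33\sigma^2$. Hence $r>0.75$ for every $i\le k$, and
\begin{equation}\label{eq:master2}
0.61\sum_{i\le k}s_i\Gamma_i+(1-v)K\sigma d
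\le(1-v)D(\sigma)+\tfrac{25}{24}v\sigma^2.
\end{equation}

\emph{Step 3: Bounding $v$.}
Apply \eqref{eq:block} with $\mathcal J=\{j>k\}$, noting that its right side
increases with $s_i$. Divide \eqref{eq:master2} by $(1-v)\sigma$ and use
$\sigma\le(1-v)p$. This gives
\begin{equation}\label{eq:v}
0.396\min\Bigl\{0.23,\frac v{p(1-v)+2v}\Bigr\}+Kd
\le\tfrac7{120}p(1-v)+\tfrac32p^2(1-v)^2+\tfrac{25}{24}pv.
\end{equation}
The first term on the left is concave in $v$ and nonincreasing in $p$. The
right side is convex in $v$ and increasing in $p$.

Take $p=1/5$. At $v=0.06$, the first term exceeds $0.0771$ and the right side
is below $0.0765$. At $v=0.095$, the corresponding numbers are $0.091$ and
$0.080$. So $v<0.06$ for every $k\ge5$. It follows that $Kd<0.0765$. Hence
$\tau<1.786$ and $a>0.037$.

If $k\ge7$ and $v=p^2$, the first term exceeds $0.31p$ and the right side is
below $0.3p$. This excludes $v\in[p^2,0.06]$.

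\emph{Step 4: Bounding $\rho$ and $\tau$.}
Put $\varepsilon=\frac7{120}+\frac32p+\frac{25}{24}v$. By \eqref{eq:pair},
$s_i\Gamma_i\ge\frac32\sigma^2(c_i/c_k-1)$. Thus \eqref{eq:master2} gives
$0.915\rho\le\varepsilon$, while \eqref{eq:v} gives $Kd\le p\varepsilon$. We
have $\varepsilon\le0.371$ for $k=6$, $\varepsilon\le0.294$ for $k\ge7$, and
$\varepsilon\le0.219$ for $k\ge10$. The remaining assertions follow.
\end{IEEEproof}

\subsection{Comparison with a Hamming ball}

Put
\[
\kappa=\sqrt p,\qquad N=\sum_{i\le k}X_i,\qquad
b=\Bigl(\sum_{i\le k}\hat f_i^2\Bigr)^{1/2},\qquad b'=\kappa\E[fN].
\]
Our counterexample satisfies
\begin{equation}\label{eq:b}
b=\sqrt{1-v}\,\lambda\ge\sqrt{1-v}\,I(a).
\end{equation}

\begin{lem}[Supporting lines]\label{lem:line}
Let $B=B_{k,m}$ and $\Lambda_t=\lambda_B+t(a-a_B)$. If
$|t-\kappa m|\le(1-\rho)\kappa$, then $b\le\Lambda_t$. If
$|t-\kappa m|\le\kappa$, then $b\le(1+\rho^2p/2)\Lambda_t$.
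\end{lem}
\begin{IEEEproof}
Let $\eta=\mathbb P(f\ne B)\ge|a-a_B|$. By parity $|N-m|\ge1$, so
$\E[(f-B)(N-m)]\le-\eta$. Therefore
\[
b'\le\Lambda_t-(\kappa-|t-\kappa m|)\eta.
\]
Also $\hat f_k\le\kappa b'$ and
\[
2b'(b-b')\le b^2-b'^2\le\sum_{i\le k}(\hat f_i-\hat f_k)^2
\le(\hat f_1-\hat f_k)\rho\hat f_k.
\]
Using $\hat f_1-\hat f_k=\E[(f-B)(X_1-X_k)]\le2\eta$ gives
$b-b'\le\rho\kappa\eta$. Using $\hat f_1-\hat f_k\le\rho\hat f_k$ gives
$b-b'\le\rho^2pb'/2$. These imply the two assertions.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We contradict \eqref{eq:b} for every $k\ge5$.

\emph{Case 1: $5\le k\le9$.}
For $k=5$, we have $0\le\hat f_i\le a$ and
$\sum_{i\le5}\hat f_i\le3a+\E(N-3)_+=3a+1/16$. Hence
$b\le\sqrt{4a^2+(1/16-a)^2}$. For $6\le k\le9$, Lemmas~\ref{lem:near}
and~\ref{lem:line} give $b\le\Lambda_t$ with the choices below.
\[
\begin{array}{c|cccc|cc}
k&m&t&a_B&\lambda_B&b/I(a)\le&\sqrt{1-v}\ge\\\hline
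5& & & & &0.9685&0.9695\\
6&5&1.81&1/64&\sqrt6/64&0.9595&0.9695\\
7&4&1.76&1/16&3\sqrt7/64&0.9810&0.9897\\
8&5&1.54&9/256&7\sqrt8/256&0.9917&0.9921\\
9&6&1.78&5/256&3/64&0.9690&0.9938
\end{array}
\]
Each upper bound on $b$ is convex in $a$, and $I$ is concave. So the column for
$b/I(a)$ needs checking only at the two endpoints, where $I(0.037)>0.08086$ and
$I(0.0417)>0.08913$. Every row contradicts \eqref{eq:b}.

From now on $k\ge10$. Then $\rho\le1/4$, $\tau<1.75$, and
\begin{equation}\label{eq:b2}
b\ge(1-0.51p^2)\phi(\tau).
\end{equation}
Choose $m\equiv k-1\pmod2$ so that, with $y=\kappa m$ and $u=y+\beta p$,
\[
z:=u-\tau\in[-\kappa/2,\,3\kappa/2).
\]
Then $1.54<y<2.23$, so $0<m\le k-1$. For $B=B_{k,m}$,
Proposition~\ref{prop:full} and Lemma~\ref{lem:w} give
\begin{equation}\label{eq:lamB}
\lambda_B\le\phi(u)\,e^{-Kp(u-\sqrt3)+D(p)}.
\end{equation}
The integer $m^2-3k$ is odd. It is not $-1$, because $-1$ is not a square
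modulo $3$. Only the following two cases remain.

\emph{Case 2: $m^2\ge3k+1$.}
Here $u\ge\sqrt{3+p}+\beta p\ge\sqrt3+0.574p$. Thus $z\ge0.42p$ by
Lemma~\ref{lem:near}, and $\lambda_B\le\phi(u)$ by \eqref{eq:lamB}.
Proposition~\ref{prop:half} gives $a_B\ge\lambda_BR(u)$. For $t=y-h$ with
$h\in\{3\kappa/4,\kappa\}$, it follows that
\[
\Lambda_t\le\phi(u)-t\Pb(u)+t\Pb(\tau)=\phi(\tau)(1-G),
\]
where
\[
G=\int_0^z(x-z+h+\beta p)\,e^{-\tau x-x^2/2}\,dx.
\]
The exponential factor equals $1$ at $0$ and is $\tau$-Lipschitz on
$[0,\infty)$. Splitting the linear factor at $x=z/2$ therefore gives, whenever
$h\ge z/2$,
\[
G\ge z\Bigl[\Bigl(h+\beta p-\frac z2\Bigr)\Bigl(1-\frac{7z}8\Bigr)
-\frac{7z^2}{48}\Bigr].
\]

If $z\le\kappa$, take $h=3\kappa/4$. Since $\beta p(1-7z/8)\ge7z^2/48$, we get
$G\ge z(3\kappa/4-z/2)(1-7z/8)$. This expression is log-concave in $z$. It
exceeds $0.87p^2$ at both $z=0.42p$ and $z=\kappa$. Lemma~\ref{lem:line} now
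contradicts \eqref{eq:b2}.

If $\kappa<z<3\kappa/2$, take $h=\kappa$. Then $1-7z/8\ge0.584$ and
$z(\kappa-z/2)\ge3p/8$, so $G\ge0.219p-0.16pz\ge0.14p$. Lemma~\ref{lem:line}
gives
\[
b/\phi(\tau)\le(1+p/32)(1-0.14p)<1-0.1p,
\]
which again contradicts \eqref{eq:b2}.

\emph{Case 3: $m^2\le3k-3$.}
Here $u\le\sqrt{3-3p}+\beta p\le\sqrt3-p/\sqrt3$, so
$\zeta:=-z\in[p/\sqrt3,\kappa/2]$. Take
\[
t=y+3\kappa/4=\tau+h,\qquad h=3\kappa/4-\beta p-\zeta>0.
\]
Put $\alpha=tR(\tau)$. Then $0.81<\sqrt3R(\sqrt3)\le\alpha<0.94$. By
\eqref{eq:lamB} and $u-\sqrt3\ge-\zeta$,
\[
\frac{\phi(\tau)}{\lambda_B}\ge1-\tau\zeta+\frac{\zeta^2}2-Kp\zeta-D(p)
\ge1-\tau\zeta-1.26p^2.
\]
Proposition~\ref{prop:half}, applied at $\tau$, gives
$ta_B/\lambda_B\ge\alpha(1+M_1\zeta)$, where $\alpha(\tau+M_1)=t$. Divide
$b\le\Lambda_t$ by $\lambda_B$ and use \eqref{eq:b2} to obtain
\begin{align*}
1&\ge(1-0.51p^2-\alpha)(1-\tau\zeta-1.26p^2)+\alpha(1+M_1\zeta)\\
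&\ge1+h\zeta-0.75p^2.
\end{align*}
But $h\zeta=\zeta(3\kappa/4-\beta p-\zeta)$ is concave in $\zeta$. It exceeds
$0.86p^2$ at $\zeta=p/\sqrt3$ and $0.79p^2$ at $\zeta=\kappa/2$. This is a
contradiction.

So no counterexample exists. The identity $W=J$ on $(0,a_*]$ follows from
$W\ge J$ and continuity.
\end{IEEEproof}

\subsection{Failure above the threshold}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
A dictator gives $W(1/2)\ge1/4>J(1/2)$. So let $a=\Pb(\tau)$ with
$0<\tau<\sqrt3$. For $m\to\infty$, choose $k\equiv m+1\pmod2$ with
$|k-m^2/\tau^2|\le1$. Put $p=1/k$ and $y=m/\sqrt k=\tau+O(p)$. Stirling's
formula in \eqref{eq:ball} gives
\[
\lambda_B=\phi(y)\Bigl(1-\frac{p(y^4-3)}{12}\Bigr)+O(p^2).
\]
Expanding the equality case of \eqref{eq:half} gives
$a_B/\lambda_B=R(y)[1-p(M_2/2-M_4/12)]+O(p^2)$, with the moments taken at
$t=y$. Use the identity in \eqref{eq:moments}, which holds for all $t$,
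together with $M_2=1-yM_1$. We find
\[
a_B=\Pb(y)-\frac{p\,y(y^2-1)}{12}\phi(y)+O(p^2).
\]
Since $I'(\Pb(y))=y$, it follows that
\[
\lambda_B-I(a_B)=\frac{p(3-y^2)}{12}\phi(y)+O(p^2).
\]

Now $|a-a_B|=O(p)$, whereas each layer $\{x_1+\cdots+x_k=m\pm1\}$ has
probability of order $\sqrt p$. Using extra coordinates, we can add or remove
part of one layer so that the density is arbitrarily close to $a$.
Cauchy--Schwarz and the continuity of $W$ then give
\[
\sqrt{W(a)}\ge\lambda_B+y(a-a_B)-\sqrt p\,|a-a_B|
=I(a)+\frac{p(3-\tau^2)}{12}\phi(\tau)+O(p^{3/2}).
\]
The right side exceeds $I(a)$ for large $m$.
\end{IEEEproof}

\section{Applications to Average Distance and Stop-Loss Domination}
\label{sec:appl}

Theorems~\ref{thm:main} and~\ref{thm:converse} translate through \eqref{eq:WD}
as follows.

\begin{cor}
Every $A\subseteq\{\pm1\}^n$ of density $a\in(0,a_*]$ satisfies
\[
\mathbf D(A)>\frac n2-\frac{J(a)}{2a^2}.
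\]
For each such dyadic $a$, including $a=2^{-k}$ with $k\ge5$, the subtracted
constant is the smallest one valid in all dimensions. At every dyadic density
in $(a_*,1/2]$, the inequality fails for some set.
\end{cor}

We can also reverse the order of deduction in \cite{Yu} and derive a stop-loss
inequality from the Fourier bound. Let $Z\sim N(0,1)$.

\begin{cor}
If $S=\sum_ic_iX_i$ with $\sum_ic_i^2=1$, then $\E(S-t)_+<\E(Z-t)_+$ for every
$t\ge1/R(\sqrt3)=2.138\ldots$
\end{cor}
\begin{IEEEproof}
Let $f=1\{S>t\}$ and $a=\E f$. We may assume $a>0$. Let $t'>t$ be the least
value of $S$ on the support of $f$. Suppose $a>a_*$. Using extra coordinates,
choose a subset of the support with any dyadic density $a'\le a_*$.
Theorem~\ref{thm:main} and Cauchy--Schwarz give $t'a'\le I(a')$. Letting
$a'\uparrow a_*$ yields $t'\le1/R(\sqrt3)\le t$, which is impossible. Hence
$a\le a_*$, and
\[
\E(S-t)_+=\E[fS]-ta<I(a)-ta\le\E(Z-t)_+.
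\]
\end{IEEEproof}

The threshold here cannot be lowered to $\sqrt3$. For $28$ equal coefficients,
\[
\E(S-\sqrt3)_+=\frac{4686825\sqrt{28}-11698223\sqrt3}{2^{28}}
=0.0169069\ldots,
\]
while $\E(Z-\sqrt3)_+=0.0169068\ldots$

\section{Open Problems}\label{sec:open}

After Theorem~\ref{thm:main} and \cite{AS,FWY,FH}, the only power of $2$ at
which $W$ is undetermined is $1/16$. Fang and Huang \cite{FH} expect subcubes
to be optimal there.

\begin{problem}
Is $W(1/16)=1/64$?
\end{problem}

\begin{problem}
At what rate does $W(a)-J(a)$ vanish as $a\downarrow a_*$?
\end{problem}

\appendices
\section{Proof of Lemma~\ref{lem:w}}

\emph{Step 1: A series with positive coefficients.}
Put $\nu=1/s$. Evaluating the Beta integral gives
\[
e^{w(s,y)}=\frac{\sqrt\nu\,2^\nu}{\sqrt{2\pi}\,\Gamma(\nu+1)}
\Gamma\Bigl(\frac{\nu+1+y\sqrt\nu}2\Bigr)
\Gamma\Bigl(\frac{\nu+1-y\sqrt\nu}2\Bigr).
\]
The Stirling bounds $\Gamma(x+\frac12)\ge\sqrt{2\pi}\,x^xe^{-x-1/(24x)}$ and
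$\Gamma(x+1)\le\sqrt{2\pi x}\,x^xe^{-x+1/(12x)}$, valid for $x>0$, give
$w(s,0)\ge-s/4$. Euler's product gives
\[
w(s,y)=w(s,0)+\sum_{j\ge1}A_j(s)s^{j-1}y^{2j},\qquad
A_j(s)=\frac{\nu^{2j-1}}j\sum_{\ell\ge0}(\nu+1+2\ell)^{-2j}>0.
\]
Writing each summand as a Laplace integral, we obtain
\[
A_j(s)=\frac1{(2j)!}\int_0^\infty x^{2j-2}e^{-x}\frac{sx}{\sinh(sx)}\,dx.
\]
The product formula for $\sinh$ shows that $A_j$ is completely monotone in
$s^2$. So its first-order Taylor remainder in $s^2$, divided by $s^4$, is
positive and decreasing. Evaluating this quotient at $s=1/4$, where
$A_j=4^{2j-1}(5^{-2j}+7^{-2j}+\cdots)/j$, gives for $s\le1/4$
\begin{equation}\label{eq:Aj}
A_j(s)\ge\frac1{2j(2j-1)}-\frac{s^2}6+b_js^4,\qquad
(b_1,\ldots,b_5)=(0.19,0.43,0.71,0.99,1.24).
\end{equation}
Differentiating the series and keeping $j\le2$ proves \eqref{eq:wy}.

Inequality \eqref{eq:w} is equivalent to $G(y)\ge-1.5s^3$, where
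\[
G(y):=w(s,y)-\frac{y^2}2-s\Bigl(\sqrt3y-\frac52\Bigr)-\frac25s^2.
\]
Keeping $j\le5$ and using \eqref{eq:Aj} gives
\begin{align}
\frac{G(y)}{s^3}\ge{}&\frac1{s^2}\Bigl(\frac{y^4}{12}-\sqrt3y+\frac94\Bigr)
+\frac1s\Bigl(\frac{y^6}{30}-\frac{y^2}6-\frac25\Bigr)
+\Bigl(\frac{y^8}{56}-\frac{y^4}6\Bigr)\notag\\
&+s\Bigl(\frac{y^{10}}{90}-\frac{y^6}6+0.19y^2\Bigr)
+s^2\Bigl(0.43y^4-\frac{y^8}6\Bigr)
+s^3\Bigl(0.71y^6-\frac{y^{10}}6\Bigr)\notag\\
&+0.99s^4y^8+1.24s^5y^{10}.\label{eq:G}
\end{align}
Similarly, keeping $j\le2$ gives $G''\ge2.3s$ for $y\ge1.65$. Keeping $j\le3$
gives $G'(\sqrt3)\ge s^2(2.54-3.47s-15.6s^2)>0$. Hence $G$ is increasing for
$y\ge\sqrt3$.

\emph{Step 2: $s\le0.1$.}
It suffices to consider $y=\sqrt3(1-\delta)$ with $0\le\delta\le0.111$. The six
brackets in \eqref{eq:G} are, in order, at least
\[
4.16\delta^2,\quad -4.4\delta+11\delta^2,\quad -0.054-5.58\delta,\quad
-1.35,\quad -9.63,\quad -21.4.
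\]
The first two bounds follow by expansion, and the third from the tangent line
of a convex function. The last three follow from $0.889\le1-\delta\le1$. With
$x=\delta/s$, we obtain
\[
\frac{G(y)}{s^3}\ge(4.16+11s)x^2-(4.4+5.58s)x-0.307
\ge-\frac{(4.4+5.58s)^2}{4(4.16+11s)}-0.307.
\]
The fraction is convex in $s$ and is below $1.17$ at $s=0$ and $s=0.1$. Thus
$G(y)>-1.5s^3$.

\emph{Step 3: $0.1\le s\le0.219$.}
Keeping $j\le4$ gives
\[
G'(1.65)/s\ge-0.2347+1.895s+1.76s^2-12.23s^3-44.4s^4\ge-0.045.
\]
For the last inequality, the polynomial is concave on this interval, so only
the endpoints need checking. Since $G''\ge2.3s$, it follows that
$G(y)\ge G(1.65)-0.00045s$ for $y\ge1.65$. Evaluating \eqref{eq:G} at $1.65$
yields
\[
\frac{G(y)}{s^3}\ge\Bigl(\frac{0.0093}{s^2}-\frac{0.1812}s\Bigr)
-(1.185s+5.97s^2)-0.255+s^3(185s^2+54s-10.61).
\]
The last bracket is at least $-3.36$ and is positive for $s\ge0.14$, so the
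last term is at least $-0.01$. The first two brackets obey the following
bounds.
\[
\begin{array}{c|ccc}
s&[0.1,0.16]&[0.16,0.195]&[0.195,0.219]\\\hline
\text{first bracket}\ \ge&-0.883&-0.770&-0.685\\
\text{second bracket}\ \le&0.343&0.459&0.546
\end{array}
\]
On each interval the total exceeds $-1.5$. This proves \eqref{eq:w}.

\end{document}
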